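\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\f}{\phi}
\newcommand{\la}{\lambda}
\newcommand{\cd}{{\cal D}}
\newcommand{\ce}{{\cal E}}
\newcommand{\bP}{\bar\Psi}
\newcommand{\vd}{{\rm d}}

\title{$N=4$ supergravity with vector multiplets\\ off shell in central charge superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an off-shell formulation of four-dimensional $N=4$ Poincar\'e supergravity coupled to any number $n\ge1$ of abelian vector multiplets. The geometry is a central charge superspace in which one gauged central charge acts non-trivially. The $(192+16n)+(192+16n)$ components obey no differential constraint, and all sixteen local supersymmetries close on them without field equations. A closed five-form provides an invariant action, to all orders in the fermions. Its equations of motion reproduce the known on-shell theory. The construction also covers Scherk--Schwarz gaugings and five-dimensional $N=4$ supergravity, with or without matter.
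\end{abstract}

\section{Introduction}

Poincar\'e supergravities with four or eight supercharges can be written with auxiliary fields, so that the transformation rules do not depend on the action. With sixteen supercharges the situation is different. The $N=4$ gravity multiplet \cite{CSF} and its only matter partner, the vector multiplet, are normally known on shell.

The coupling to $n$ vector multiplets was found in components in \cite{dR,BKS}. Gurrieri and Kiss \cite{GK}, building on \cite{GHK}, described the abelian theory in a superspace with $6+n$ central charge coordinates. Their central charges act trivially and their constraints imply the equations of motion. They mention auxiliary fields as one of the motivations for superspace. The on-shell theory has since been extended to general gaugings \cite{SW,DLNT}, including that of the scaling symmetry \cite{Lia}. The Weyl multiplet \cite{BRW} and its dilaton variants \cite{CKMS,AS} are off shell. However, the vector multiplets which turn conformal into Poincar\'e supergravity stay on shell, also in recent work on higher derivatives \cite{CS}.

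Counting arguments obstruct finite sets of auxiliary fields when there is no central charge \cite{SR}. Ten-dimensional supergravity, which corresponds to $n=6$, is a known exception \cite{HNV}. Sohnius, Stelle and West \cite{SSW} avoided the obstruction for the rigid vector multiplet. They let a central charge act as the derivative along an extra coordinate, and used the Hamiltonian for that coordinate as the action. Applied to supergravity, this Legendre reduction leaves differential constraints on the fields \cite{CFSW}. For $N=2$, multiplets with a gauged central charge have long been coupled to supergravity \cite{dWvHVP,VT}. We know of no $N=4$ counterpart.

This paper provides one. For every $n\ge1$ we construct a set of $(192+16n)+(192+16n)$ four-dimensional field components, restricted only by open non-degeneracy conditions, with the following properties.
\begin{itemize}
\item[(i)] The local $N=4$ supersymmetry algebra, with a gauged central charge $Z$, closes on them without any field equation.
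\item[(ii)] The local action (\ref{S}) is invariant.
\item[(iii)] Its Euler--Lagrange equations are locally equivalent to those of $N=4$ Poincar\'e supergravity with $n$ abelian vector multiplets. Up to dualisation of the axion, this is the theory of \cite{GK}.
\end{itemize}
The idea of a Legendre reduction is that of \cite{SSW}. Two choices remove the constraints. All gravitational fields are placed in a Weyl multiplet on which $Z$ does not act. The compensators and the matter, on which it does act, are built from chiral two-forms, whose Cauchy data are free.

Section \ref{geom} sets up the geometry, identifies the fields and proves (i). Section \ref{action} constructs the action and proves (ii). In section \ref{disc} we derive the equations of motion, prove (iii) and compare with the on-shell theory. Section \ref{out} treats five dimensions and lists what remains open.

\section{From trivial central charges to one that acts}\label{geom}

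We use coordinates $(x^m,y,z,\theta)$, with $m=0,\dots,3$ and sixteen $\theta$'s, and write $M=(m,y,z)$. This is $N=4$ superspace with two central charge coordinates. It is also the $(2,0)$ superspace of six dimensions, which allows us to use the results of \cite{BSVP,KTM}.

The real $32\times32$ matrices $\G_A$, with $A=(a,I)$, $a=0,\dots,5$ and $I=1,\dots,5$, generate the Clifford algebra of signature $(-+\dots+)$. Chirality is measured by $\G_*=\G_{012345}$. Bilinears of commuting Majorana spinors are symmetric in ranks $1,2,5,6$ and antisymmetric in ranks $0,3,4,7$. The frame is $(E^a,\Psi)$ with $\G_*\Psi=\Psi$, and it restricts at $\theta=0$ to the vielbein and gravitino. Signs follow total parity: $\vd$, $E^a$ and fermionic fields are odd, while $\Psi$ is even. We abbreviate
\begin{equation}
\G_{(p)}=E^{a_1}\cdots E^{a_p}\G_{a_1\dots a_p},\quad
k^a=\bP\G^a\Psi,\quad w_I=\bP\G_{(1)}\G_I\Psi,\quad u_{IJ}=\bP\G_{(3)}\G_{IJ}\Psi ,
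\end{equation}
and $\sigma_a=\imath_a(E^0\cdots E^5)$. For a three-form $X=\frac16E^aE^bE^cX_{abc}$ we put $\slashed X=X_{abc}\G^{abc}$ and $X^\pm=\frac12(X\pm*X)$. The sign of $*$ is chosen so that $\slashed X^-\Psi=0$.

\subsection{The constraints}\label{constraints}

The $(2,0)$ Weyl multiplet contains $e_M{}^a$, $\psi_M$, the $USp(4)$ connection $V_M^{IJ}$ and a dilatation connection which is pure gauge. It also contains an anti-self-dual $T^I_{abc}$, a spinor $\chi_I$ with $\G^I\chi_I=0$, and a symmetric traceless $D^{IJ}$. With $\nabla$ the superconformally covariant exterior derivative, the torsion is
\begin{equation}\label{tors}
\nabla E^a=k^a,\qquad \nabla\Psi=\tfrac1{48}\slashed T^I\G_I\G_{(1)}\Psi+\tfrac12E^aE^bR_{ab}(Q).
\end{equation}
A tensor multiplet $\Phi=(B,\f^I,\la)$, with $\G_*\la=-\la$, is defined by
\begin{align}
H=\vd B&=\f^Iw_I-\bP\G_{(2)}\la+h,\qquad h=\tfrac16E^aE^bE^ch_{abc},\label{H}\\
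\nabla\f^I&=E^a\cd_a\f^I-2\bP\G^I\la,\label{dphi}\\
\nabla\la&=E^a\cd_a\la-\big(\tfrac12\G^a\G^I\cd_a\f_I+\tfrac1{24}\slashed h\big)\Psi .\label{dla}
\end{align}
The Bianchi identities require
\begin{align}
h^-&=\f_IT^I,\label{e1}\\
\G^a\cd_a\la&=\f^I\chi_I-\tfrac1{24}\slashed T^I\G_I\la,\label{e2}\\
\cd^a\cd_a\f^I&=D^{IJ}\f_J-\tfrac16h^{abc}T^I_{abc}+4\bar\chi^I\la .\label{e3}
\end{align}
These are equations (3.7), (4.1), (4.2) and (4.5) of \cite{BSVP}, after constant rescalings of the fields. The coefficients used in our proofs are checked in appendix \ref{appK}.

We take three results from the literature.
\begin{itemize}
\item[(A)] The local superconformal algebra closes on the Weyl multiplet with no condition. It maps solutions of the linear equations (\ref{e1})--(\ref{e3}) to solutions, and closes on them up to gauge transformations of $B$ \cite[sections 3, 4]{BSVP}.
\item[(B)] Take tensor multiplets $\Phi_r$, $r=1,\dots,n+4$, and a constant metric $\eta^{rs}$ with five negative and $n-1$ positive eigenvalues. Impose (\ref{e1})--(\ref{e3}), the condition $\eta^{rs}\f_r^I\f_s^J=-\delta^{IJ}$ and its supersymmetry variations. This fixes dilatations and $S$-supersymmetry, determines $V,T,\chi,D$, and gives the field equations of $(2,0)$ Poincar\'e supergravity \cite{Rom} with $n-1$ tensor multiplets \cite[section 5]{BSVP}.
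\item[(C)] The circle reduction of that theory is five-dimensional $N=4$ supergravity with $n-1$ vector multiplets \cite{AT}. A second reduction gives four-dimensional $N=4$ supergravity with $n$ vector multiplets \cite{SW}.
\end{itemize}

The constraints which define our model concern the two central directions:
\begin{equation}\label{cc}
\partial_y=0\ \ \hbox{on all fields},\qquad\quad Z\equiv\partial_z=0\ \ \hbox{on the Weyl multiplet only}.
\end{equation}
The $n+4$ multiplets $\Phi_r$ are formal power series in $z$. The parameters of diffeomorphisms and superconformal transformations depend on $x^m$ alone. In particular the Kaluza--Klein vector along $z$ gauges $Z$. We assume that the vielbein is invertible, that the $(y,z)$ plane is spacelike, and that
\begin{equation}\label{open}
g^{zz}>0,\qquad \eta^{rs}\f_r^I\f_{sI}<0 .
\end{equation}

\subsection{Solution of the constraints}\label{sol}

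We now show that (\ref{e1})--(\ref{e3}) only determine the action of $Z$. Let $\Sigma$ be the surface $\theta=0$, $z=0$. For each multiplet, the data on $\Sigma$ are
\begin{equation}\label{data}
\f^I,\qquad F^I=Z\f^I,\qquad \la,\qquad b=B|_\Sigma=\tfrac12\vd x^m\vd x^nb_{mn}+\vd x^m\vd y\,v_m .
\end{equation}

Since $g^{zz}\ne0$, every three-form on the bosonic space splits as $X=X_\parallel+X_\perp$. Here $X_\parallel$ has no component along the normal to $\Sigma$, and $X_\perp$ is divisible by $\vd z$. The Hodge star exchanges the two parts. By (\ref{H}), equation (\ref{e1}) reads $H^-=t$, where
\begin{equation}
t=\f_IT^I+\big(\f^Iw_I-\bP\G_{(2)}\la\big)^- .
\end{equation}
It is therefore equivalent to
\begin{equation}\label{Hsol}
H=H_\parallel+*H_\parallel+2t_\perp .
\end{equation}
The form $H_\parallel$ is fixed by its pull-back $\vd b$ and is not restricted by (\ref{Hsol}). In the gauge $\imath_ZB=0$ this gives
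\begin{equation}
Zb=\imath_ZH|_\Sigma
\end{equation}
in terms of the data.

In (\ref{e2}) the coefficient of $Z\la$ is $\G^z=\G^ae_a{}^z$. It is invertible because $(\G^z)^2=g^{zz}$. The other $z$-derivatives in this equation sit in the gravitino covariantisations, and they are $F$ and $Zb$. So (\ref{e2}) gives $Z\la$. In (\ref{e3}) the coefficient of $ZF$ is $g^{zz}$, and the other $z$-derivatives are $F$, $Zb$ and $Z\la$. So (\ref{e3}) gives $ZF$.

The system is thus in Cauchy--Kovalevskaya form, with no equation left over. \emph{Arbitrary data (\ref{data}), in an arbitrary Weyl background, extend to a formal solution, which is unique up to gauge transformations of $B$ that leave $b$ fixed.} Each Taylor coefficient is a local expression in the data and the background, with denominators $g^{zz}$. Similar denominators are familiar from $N=2$ multiplets with a gauged central charge \cite{VT}.

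\subsection{Identification of the component fields}\label{ident}

By (A), the transformations allowed by (\ref{cc}) act on formal solutions. By section \ref{sol} they then act on the free data (\ref{data}), through the local rules listed in appendix \ref{appQ}.

The structure functions of the algebra are built from the Weyl multiplet, so the commutator of two allowed transformations is again allowed. The one exception is the parameter of the gauge transformation of $B$, which can depend on $z$. It acts on the data as $\delta b=\vd\Lambda|_\Sigma$, an ordinary gauge transformation of $b_{mn}$ and $v_m$. Hence the algebra closes on the data. The commutator of two supersymmetries contains a translation along $\xi^M\propto\bar\epsilon_2\G^M\epsilon_1$, and its last component acts as the local central charge transformation $\xi^zZ$. This proves (i).

The fields, with their numbers of components after subtracting gauge freedom, are as follows.
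\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & Weyl multiplet ($Z=0$) & each of the $n+4$ multiplets $\Phi_r$\\
\hline
bosons & $e_m{}^a$ (5), two vectors (6), three scalars (3) & $v_m$ (3), $b_{mn}$ (3)\\
 & $V$ (50), $T$ (50), $D$ (14) & $\f^I$ (5), $F^I$ (5)\\
\hline
fermions & $\psi$ (64), $\chi$ (64) & $\la$ (16)\\
\hline
\end{tabular}
\end{center}
The total is $128+16(n+4)=192+16n$ for each statistics. The Weyl column is the $N=4$ dilaton Weyl multiplet of \cite{CKMS}. The last column is the vector-tensor multiplet of \cite{SSW}, now coupled to supergravity.

A super-Poincar\'e gauge is reached by fixing the area element of the $(y,z)$ plane, and setting to zero the $\G$-trace of the gravitino along that plane and the dilatation connection. These conditions are algebraic and inert under $Z$, so the closure is preserved.

\section{The action}\label{action}

We use the fact that a closed superform gives a supersymmetric integral \cite{ecto}. The required form comes from writing a product of field strengths as the derivative of a covariant form, a mechanism known as Weil triviality \cite{weil}. For two tensor multiplets $\Phi,\Phi'$ in the same background, define
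\begin{align}
K(\Phi,\Phi')={}&-\tfrac16\,\f^I\f'^J\,u_{IJ}-\tfrac1{12}\,\bP\G_{(4)}\G_I\big(\f^I\la'-\f'^I\la\big)\nonumber\\
&-\sigma^a\big(\f^I\cd_a\f'_I-\f'^I\cd_a\f_I+4\bar\la\G_a\la'\big).\label{K}
\end{align}
This five-form is antisymmetric in $\Phi,\Phi'$. In appendix \ref{appK} we prove that it is invariant under Lorentz, $USp(4)$, Weyl, $S$ and conformal boost transformations, and that in every Weyl background
\begin{equation}\label{dK}
\vd K(\Phi,\Phi')=H\,H' .
\end{equation}
Therefore $J(\Phi,\Phi')=K(\Phi,\Phi')-BH'$ is closed.

Since $Z$ leaves the background invariant, $Z\Phi$ is again a tensor multiplet. Its field strength is $ZH=\vd\imath_ZH$. Let $\mu^{rs}=\eta^{rt}\mu_t{}^s$ be a constant antisymmetric matrix. The ungauged theory has $\mu=0$, but it costs nothing to keep it. Our action is
\begin{equation}\label{S}
\boxed{\;S=\int_\Sigma{\cal L},\qquad
{\cal L}=\tfrac12\eta^{rs}\big[K(\Phi_r,Z\Phi_s)+H_r\,\imath_ZH_s\big]-\tfrac12\mu^{rs}J(\Phi_r,\Phi_s).\;}
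\end{equation}
Here $Z\f=F$, while $\imath_ZH$, $Z\la$ and $ZF$ are the expressions found in section \ref{sol}. Nothing depends on $y$, which we give unit period. So (\ref{S}) is a local four-dimensional action, complete in the fermions.

By (\ref{dK}) we have $\vd K(\Phi_r,Z\Phi_s)=H_r\,ZH_s$, while $\vd(H_r\imath_ZH_s)=-H_r\,ZH_s$. Hence $\vd{\cal L}=0$. Local supersymmetries, diffeomorphisms and central charge transformations are superspace diffeomorphisms along vector fields $\xi$ which commute with $Z$. They act on $\cal L$ as
\begin{equation}
\delta{\cal L}=\imath_\xi\vd{\cal L}+\vd\imath_\xi{\cal L}=\vd\imath_\xi{\cal L}.
\end{equation}
The other superconformal transformations leave $\cal L$ invariant. Gauge transformations of $B$ change only the last term of $\cal L$, and by an exact form. Only the constraints solved in section \ref{sol} have been used, so this proves (ii).

Let us display the bosonic part for $\mu=0$. We write $\mathring\cd_M$ for the $USp(4)$ covariant derivative with $\partial_z$ omitted. The bosonic part of $\cd^a\cd_a$ is the covariant Laplacian minus $R/5$. Using (\ref{e3}) and one integration by parts, we obtain
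\begin{align}
S_{\rm bos}=\int\vd^4x\sqrt{-g}\,\eta^{rs}\Big[&-\tfrac12\mathring\cd^M\f_r^I\,\mathring\cd_M\f_{sI}+\tfrac12g^{zz}F_r^IF_{sI}-\tfrac1{10}R\,\f_r^I\f_{sI}\nonumber\\
&-\tfrac12D_{IJ}\f^I_r\f^J_s+\tfrac1{12}\f_{rI}T^I_{abc}H_s^{abc}\Big]+\tfrac12\eta^{rs}\int_\Sigma H_r\,\imath_ZH_s .\label{Sbos}
\end{align}
In this formula $g$ and $R$ refer to the metric $g_{MN}(x)$, and $H$ is given by (\ref{Hsol}).

\section{Discussion}\label{disc}

We now derive the equations of motion of (\ref{S}), to all orders in the fermions.

\subsection{Equations of the vector-tensor multiplets}

Put $\omega(\Phi,\Phi')=\int_\Sigma J(\Phi,\Phi')$. Up to boundary terms, $\omega$ is antisymmetric and gauge invariant. Because $J$ is closed,
\begin{equation}
\omega(Z\Phi,\Phi')+\omega(\Phi,Z\Phi')=\int_\Sigma\vd\imath_ZJ=0 .
\end{equation}
Set $\Phi'_s=Z\Phi_s-\mu_s{}^t\Phi_t$. Then $S=\frac12\eta^{rs}\omega(\Phi_r,\Phi'_s)$, and a compactly supported variation of the data at fixed background gives
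\begin{equation}
\delta S=\eta^{rs}\omega(\delta\Phi_r,\Phi'_s).
\end{equation}

Suppose that $\omega(\delta\Phi,\Phi')=0$ for all $\delta\Phi$. We read off the consequences from (\ref{K}), varying one field at a time.
\begin{enumerate}
\item Varying $F$ gives $g^{zz}\f'=0$, so $\f'=0$ on $\Sigma$.
\item Varying $\la$ then gives $\G^z\la'=0$, so $\la'=0$.
\item Varying $\f$ then gives $g^{zz}F'=0$.
\item Varying $b$ gives $\vd b'=0$.
\end{enumerate}
By the uniqueness in section \ref{sol}, $\Phi'$ is locally pure gauge. Conversely, a pure gauge $\Phi'$ gives $\delta S=0$. These equations of motion are therefore equivalent to
\begin{equation}\label{eomZ}
Z\f=\mu\f,\qquad Z\la=\mu\la,\qquad ZH=\mu H .
\end{equation}
For $\mu=0$ the central charge thus acts trivially on all covariant fields, as in \cite{GK}. Equations (\ref{e1})--(\ref{e3}) then become four-dimensional field equations.

\subsection{Equations of the Weyl multiplet}

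Let $\ce_D,\ce_\chi,\ce_T,\ce_V,\ce_\psi,\ce_e$ be the Euler--Lagrange expressions of the Weyl multiplet. That of the dilatation connection vanishes identically, by invariance under conformal boosts. The field $D$ enters (\ref{S}) only through $ZF$, so
\begin{equation}\label{C}
\ce_D^{IJ}=-\tfrac12\sqrt{-g}\,C^{IJ},\qquad C^{IJ}=\eta^{rs}\big(\f^I_r\f^J_s-\tfrac15\delta^{IJ}\f^K_r\f_{sK}\big),
\end{equation}
with no fermionic correction.

Let $\cal V$ be the set of configurations which obey (\ref{eomZ}), and on which $C^{IJ}$ and all its iterated supersymmetry variations vanish. This set is invariant under supersymmetry. The equations of motion are also invariant, so every solution lies in $\cal V$. We now show the converse, that all the $\ce$'s vanish on $\cal V$.

Invariance of $S$ implies the standard identity
\begin{equation}\label{cov}
\delta_\epsilon\ce_i=-\sum_j\Big(\frac{\partial\,\delta_\epsilon\varphi^j}{\partial\varphi^i}\Big)^{\!\dagger}\ce_j ,
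\end{equation}
where $\varphi^j$ runs over all fields and $\dagger$ is the formal adjoint. On $\cal V$ the terms with $\varphi^j$ in a vector-tensor multiplet drop out. Moreover, if $\ce_i$ vanishes on $\cal V$, so does the left-hand side.

The rules (3.7) of \cite{BSVP} are triangular. They contain the algebraic terms
\begin{equation}
\delta\chi\sim D\epsilon,\qquad \delta T\sim\bar\epsilon\chi,\qquad \delta V\sim\bar\epsilon\chi,\qquad
\delta\psi_a\sim\slashed T^I\G_I\G_a\epsilon,\qquad\delta e\sim\bar\epsilon\G\psi ,
\end{equation}
all with non-zero coefficients. Starting from $\ce_D=0$, we apply (\ref{cov}) four times. Representations refer to $Spin(1,5)\times USp(4)$.
\begin{enumerate}
\item The field $D$ occurs only in $\delta\chi$ and $\delta D$. So (\ref{cov}) for $\ce_D$ says that $\ce_\chi$ annihilates the image of the map $D\otimes\epsilon\to\chi$. This map is onto, because $\chi$ is irreducible. Hence $\ce_\chi=0$.
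\item Apart from $\delta\chi$ and $\delta D$, the field $\chi$ occurs only in $\delta T$ and $\delta V$. The fields $T^I_{abc}$ and $V_a^{IJ}$ carry inequivalent irreducible representations, so $\chi\otimes\epsilon\to T\oplus V$ is onto. Hence $\ce_T=\ce_V=0$.
\item The identity for $\ce_T$ now involves only $\ce_\psi$. Since $\G^a\slashed T\G_a=0$, the image of $T\otimes\epsilon$ is the irreducible $\G$-traceless part of $\psi_a$. The Noether identity of $S$-supersymmetry expresses the $\G$-trace of $\ce_\psi$ through quantities which already vanish. Hence $\ce_\psi=0$.
\item The identity for $\ce_\psi$ reduces to $(\ce_e)^M{}_a\,\bar\epsilon\G^a=0$ for all $\epsilon$. Hence $\ce_e=0$.
\end{enumerate}
So $\cal V$ is exactly the set of solutions of (\ref{S}).

\subsection{Comparison with the on-shell theory}

On $\cal V$, equations (\ref{open}) and (\ref{C}) give $\eta^{rs}\f^I_r\f^J_s=-\rho\,\delta^{IJ}$ with $\rho>0$. By (\ref{eomZ}) all invariants of $SO(5,n-1)$ are independent of $z$. An allowed dilatation therefore sets $\rho=1$, and an allowed $S$-transformation sets its supersymmetry variation to zero. What remains are the conditions listed in (B). Thus $\cal V$ consists, up to gauge transformations, of the solutions of $(2,0)$ Poincar\'e supergravity which are independent of $y$ and depend on $z$ through $e^{z\mu}$.

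Locally the potentials can be chosen with the same dependence. Indeed, write $H=e^{z\mu}(\vd b+\vd z\,\beta)$. Closure gives $\vd\beta=\mu\,\vd b$, so $\beta=\mu b-\vd c$ for some one-form $c$. Then $H=\vd B$ with $B=e^{z\mu}(b+\vd z\,c)$.

For $\mu=0$ this is the ordinary torus reduction, and (C) proves (iii). As in any dualisation, $c$ is determined only up to gauge transformations and integration constants. For $\mu\ne0$ we obtain the Scherk--Schwarz reduction \cite{SS} with an arbitrary twist $\mu\in so(5,n-1)$. These gauged supergravities are therefore also off shell, with the same transformation rules.

The spectrum can be checked directly at $\mu=0$. The $n+4$ vectors $v_m$ and the two Kaluza--Klein vectors give the $6+n$ vectors of \cite{GK}. There are $5(n-1)$ scalars in $\f^I_r$, another $n+4$ dual to the $b_{mn}$, and three in the metric. This gives $6n+2$, the dimension of $\frac{SO(6,n)}{SO(6)\times SO(n)}\times\frac{SU(1,1)}{U(1)}$.

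The signs also work out. With $\rho=1$ the curvature term in (\ref{Sbos}) is $\frac12R$. When the gauge field of $Z$ is switched off, the terms in (\ref{Sbos}) which contain $b$ or $T$ are
\begin{equation}
-\tfrac1{12}\eta^{rs}\big(H_r\cdot H_s-4H_r\cdot t_s+2t_r\cdot t_s\big),\qquad t_r=\f_{rI}T^I ,
\end{equation}
where the dot contracts components along $\Sigma$. Eliminating $T$ leaves
\begin{equation}
-\tfrac1{12}\big(\eta^{rs}+2\f^{rI}\f^s_I\big)H_r\cdot H_s .
\end{equation}
This matrix is positive definite. It is the analogue of the difference of projectors which forms the vector coupling matrix in \cite{GK}.

\section{Conclusion and outlook}\label{out}

Letting one central charge act takes matter-coupled $N=4$ supergravity off shell. The transformation rules do not contain $\eta$ or $\mu$, and the action is the charge associated with translations along the central direction.

The condition $\partial_y=0$ played no role in sections \ref{sol}--\ref{disc}, except in identifying the result as four-dimensional. If fields and parameters may depend on $y$, the same proofs show that (\ref{S}) is an off-shell action for five-dimensional $N=4$ supergravity with $n-1\ge0$ vector multiplets. In particular, pure five-dimensional $N=4$ supergravity has an off-shell formulation with $208+208$ components.

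The construction has limits. Pure supergravity in four dimensions, $n=0$, is not reached, because the torus always supplies one vector multiplet. The manifest symmetries are a local $USp(4)$ and a rigid $SO(5,n-1)$, while $SO(6,n)$ appears only on shell. General non-abelian gaugings are not covered either. For these the Gauss law of the Yang--Mills fields would have to be solved, and a two-form potential no longer does so.

\appendix

\section{Supersymmetry transformations}\label{appQ}

Let $\epsilon$ and $\zeta$ be the odd parameters of $Q$- and $S$-supersymmetry. Contracting (\ref{tors})--(\ref{dla}) with $\epsilon$ and adding the $S$-variations gives, on $\Sigma$,
\begin{align}
\delta E^a&=2\bar\epsilon\G^a\Psi, &
\delta\Psi&=\nabla\epsilon-\tfrac1{48}\slashed T^I\G_I\G_{(1)}\epsilon+\G_{(1)}\zeta,\nonumber\\
\delta\f^I&=-2\bar\epsilon\G^I\la, &
\delta\la&=-\big(\tfrac12\G^a\G^I\cd_a\f_I+\tfrac1{24}\slashed h\big)\epsilon-2\f^I\G_I\zeta,\label{susy}\\
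\delta F^I&=-2\bar\epsilon\G^IZ\la, &
\delta b&=2\f^I\bar\epsilon\G_{(1)}\G_I\Psi-\bar\epsilon\G_{(2)}\la .\nonumber
\end{align}
The rules for the frame hold for all six components. Those of $V,T,\chi,D$ are the ones of \cite{BSVP} with $\partial_y=\partial_z=0$. In (\ref{susy}), $\cd_a\f$ contains $F$, $h$ is given by (\ref{H}) and (\ref{Hsol}), and $Z\la$ is given by (\ref{e2}).

\section{The five-form $K$}\label{appK}

A form of type $(p,q)$ has $p$ factors $E^a$ and $q$ factors $\Psi$. Let $\tau$ be the part of $\vd$ which replaces $E^a$ by $k^a$.

\paragraph{Algebraic identities.}
Every commuting Majorana spinor $\Xi$ obeys the eleven-dimensional Fierz identities \cite{DF}
\begin{equation}\label{F}
\bar\Xi\G^A\Xi\;\bar\Xi\G_{AB}\Xi=0,\qquad
\bar\Xi\G^A\Xi\;\bar\Xi\G_{AB_1\dots B_4}\Xi=3\,\bar\Xi\G_{[B_1B_2}\Xi\;\bar\Xi\G_{B_3B_4]}\Xi .
\end{equation}
Put $\Xi=\Psi+\kappa$ with $\G_*\kappa=-\kappa$. In the second identity take the components $(abIJ)$, $(abcI)$ and $(abcd)$, at orders $0$, $1$ and $2$ in $\kappa$ respectively, and contract with the $E$'s. Using $\G_{b_1\dots b_5}=\varepsilon_{ab_1\dots b_5}\G^a\G_*$ with $\varepsilon_{012345}=1$, we get
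\begin{align}
\tau u_{IJ}&=-6w_Iw_J,\label{F0}\\
\tfrac14\bP(\tau\G_{(4)})\G_I\kappa+u_{IJ}\bP\G^J\kappa&=3w_I\bP\G_{(2)}\kappa,\label{F1}\\
-4(\tau\sigma^a)\bar\kappa\G_a\kappa+\tfrac13(\bP\G^I\kappa)(\bP\G_{(4)}\G_I\kappa)&=(\bP\G_{(2)}\kappa)^2 .\label{F2}
\end{align}
Expanding the product of $\G$-matrices gives
\begin{equation}\label{G0}
\bP\G_{(4)}\G^a\G_I\G_J\Psi=-24\,\delta_{IJ}\tau\sigma^a+4u_{IJ}E^a .
\end{equation}

For a three-form $X$, write $\G_{(p)}\slashed X=\sum_jY_j$, where $Y_j$ has $j$ contractions. Then
\[
\G_{(p-1)}\slashed X\G_{(1)}=\sum_j(2j/p-1)Y_j .
\]
The term of rank one is $Y_2=-6E^aE^bX_{abc}\G^c$ for $p=2$, and $Y_3=-144\G_{(1)}X$ for $p=4$. On spinors of positive chirality the term of rank five equals plus or minus that of rank one, for $X=X^\pm$. On such spinors we therefore have
\begin{align}
\G_{(2)}\slashed h&=-12E^aE^bh^+_{abc}\G^c+\hbox{rank 3}, &
\G_{(1)}\slashed T\G_{(1)}&=-12E^aE^bT_{abc}\G^c,\label{G1}\\
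\G_{(4)}\slashed h&=-288\,\G_{(1)}h^++\hbox{rank 3}, &
\G_{(3)}\slashed T\G_{(1)}&=-144\,\G_{(1)}T .\label{G2}
\end{align}

\paragraph{The coefficients in the constraints.}
Normalise $\Psi$, $\la$, $B$ and $T$ by the first equation in (\ref{tors}), by (\ref{dphi}), by the first term of (\ref{H}) and by (\ref{e1}). The first identity in (\ref{F}) gives $\tau w_I=0$ and $\tau(\bP\G_{(2)}\la)=2w_I\bP\G^I\la$. Thus the $(1,3)$ part of $\vd H=0$ fixes the second term of (\ref{H}). The $(2,2)$ part, together with (\ref{G1}), fixes the coefficients $\frac12$ and $\frac1{24}$ in (\ref{dla}) and $\frac1{48}$ in (\ref{tors}). Given $\delta_S\Psi=\G_{(1)}\zeta$, invariance of $H$ and covariance of (\ref{dphi}) give
\begin{equation}\label{Svar}
\delta_S\la=-2\f^I\G_I\zeta,\qquad\delta_S\cd_a\f^I=-2\bar\zeta\G_a\G^I\la .
\end{equation}

\paragraph{Invariance of $K$.}
Lorentz and $USp(4)$ invariance are manifest. The Weyl weights of $E,\Psi,\f,\la$ are $-1,-\frac12,2,\frac52$, so $K$ has weight zero. A conformal boost shifts $\cd_a\f$ by a multiple of $\f$, which cancels in (\ref{K}).

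Under $S$, use (\ref{Svar}) and $\G_{(5)}=120\,\sigma^a\G_a\G_*$. The first two terms of (\ref{K}) give $\f^I\f'^J\bP\G_{(4)}\G_{IJ}\zeta$ with total coefficient $-\frac13+\frac13=0$. The last two give $\sigma^a\f^I\bar\zeta\G_a\G_I\la'$ with total coefficient $-10+2+8=0$. The remaining terms follow by antisymmetry. Hence $K$ is invariant, and $\vd K=\nabla K$.

\paragraph{Proof of (\ref{dK}).}
The form ${\cal R}=\vd K-HH'$ is closed, and its components have $p\ge2$. The $(2,4)$ component vanishes by (\ref{F0}). The terms $\f\la'$ of the $(3,3)$ component are
\[
\f^I\big[-\tfrac1{12}\bP(\tau\G_{(4)})\G_I\la'-\tfrac13u_{IJ}\bP\G^J\la'+w_I\bP\G_{(2)}\la'\big],
\]
which is zero by (\ref{F1}). Up to the exchange of $\Phi$ and $\Phi'$, the $(4,2)$ component contains four kinds of terms.
\begin{enumerate}
\item The terms $\f\,\cd\f'$ are
\[
\f^I\cd_a\f'^J\big[\tfrac16u_{IJ}E^a-\tfrac1{24}\bP\G_{(4)}\G^a\G_I\G_J\Psi-\delta_{IJ}\tau\sigma^a\big].
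\]
They cancel by (\ref{G0}).
\item The terms $\f\,h'^+$ are $\f^I\big[\frac1{288}\bP\G_{(4)}\G_I\slashed h'\Psi-w_Ih'^+\big]$. They cancel by (\ref{G2}), since the part of rank three drops out of the bilinear.
\item The terms $\la\la'$ are
\[
-4(\tau\sigma^a)\bar\la\G_a\la'+\tfrac16\big[(\bP\G^I\la)(\bP\G_{(4)}\G_I\la')-(\la\leftrightarrow\la')\big]-(\bP\G_{(2)}\la)(\bP\G_{(2)}\la').
\]
They cancel by the polarised form of (\ref{F2}).
\item By (\ref{e1}), $HH'$ contains $\f^I\f'^J(w_IT_J-w_JT_I)$. By (\ref{tors}) and (\ref{G2}), $\nabla u_{IJ}$ contains $-6(w_IT_J-w_JT_I)$. So $\vd K$ contains the same term as $HH'$.
\end{enumerate}

It follows that ${\cal R}=\sigma^a\bP\varrho_a+\varrho\,E^0\cdots E^5$ for some coefficients $\varrho_a$ and $\varrho$. The $(4,3)$ part of $\vd{\cal R}=0$ reads
\[
k_0\,\bP\varrho_a=k_a\,\bP\varrho_0
\]
among other components. As a polynomial in $\Psi$, $k_0$ is a definite quadratic form in sixteen variables, hence irreducible. It does not divide $k_1$, so it divides the linear form $\bP\varrho_0$. Thus $\varrho_0=0$, and then $\varrho_a=0$ for all $a$. Finally, the $(5,2)$ part reads $\varrho\,k^a\sigma_a=0$, so $\varrho=0$. This proves (\ref{dK}).

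\end{document}
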